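\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\VD}{\mathbb{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Time Reversal and the Conley Index: Duality without Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every continuous flow on a locally compact Hausdorff space, the Conley indices of the flow and of its inverse, with coefficients in an invariant sheaf and in its Verdier dual, are dual. This holds for all attractor-repeller decompositions at once. On a homology manifold it gives Spanier-Whitehead duality modulo the Thom construction of the Spivak fibration. Among compact connected polyhedra, no other space and no other fibration has this property. We also treat group actions and homeomorphisms.
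\end{abstract}

\maketitle

\section{Introduction.}

Changing the sign of a Morse function exchanges the indices $k$ and $n-k$, and this proves Poincar\'e duality. Conley's theory \cite{Conley} attaches a pointed homotopy type $c_\gamma(S)$ to any isolated invariant set $S$ of a flow $\gamma$, and a cofibration sequence to any attractor-repeller decomposition of $S$. The effect of replacing $\gamma$ by its inverse $-\gamma$ has been studied in three settings:

-In ordinary (co)homology, on oriented manifolds, the two indices are Poincar\'e dual. This is due to McCord \cite{McCord}, see also Mrozek and Srzednicki \cite{MS}. For homeomorphisms it is due to Szymczak \cite{Szymczak}, see also \cite{HLR}.

-In stable homotopy, Cornea \cite[Theorem 3.5]{Cornea} extended a result of Franks \cite{Franks} to all smooth flows on smooth compact manifolds. He showed that the two cofibration sequences are Spanier-Whitehead duals once one of them is twisted by the normal bundle.

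-Equivariant and parametrized forms of this duality, again for smooth flows, are used in Seiberg-Witten Floer theory \cite{Manolescu}, \cite{KLS}, \cite{SS}.

\medskip

Cornea suggested that smoothness might be relaxed, but expected the duality to be a feature of manifolds. Two examples show the difficulties.

First, his proof applies Atiyah duality to an isolating block which is a manifold with boundary, and a continuous flow need not have one. Write $S^5$ as the double suspension of a non-simply connected homology $3$-sphere $H$ \cite{Cannon}, and flow along the outer suspension coordinate. The frontier of any block around the attracting pole is the suspension of $H$, which is not a manifold.

Second, on singular spaces, where Conley theory is of current interest \cite{BLT}, the two indices can be unrelated. Take the product of the cones on two finite complexes $K_1$ and $K_2$, expand the first factor and contract the second. The two indices of the vertex are the suspensions of $K_1$ and of $K_2$.

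This leaves two questions.
\begin{itemize}
\item Is there a duality valid for all flows on all locally compact spaces?
\item Exactly when is it Spanier-Whitehead duality modulo a Thom construction?
\end{itemize}

We answer them by giving the index coefficients. To a sheaf of spectra $F$ which is constant along the flow we attach a cohomological index $C_\gamma(S;F)$. Write $D$ for the dual of a spectrum and $\VD$ for the Verdier dual of a sheaf. The results are the following.
\begin{itemize}
\item For every continuous flow on a locally compact Hausdorff space,
$$DC_\gamma(S;F)\simeq C_{-\gamma}(S;\VD F).$$
The equivalence is canonical and extends to the whole lattice of attractors of $S$, hence to all Morse decompositions (Theorem \ref{main}).
\item On an ANR, the stable homotopy index of $\gamma$ is the index of $-\gamma$ with coefficients in the dualizing sheaf. Consequently Cornea's theorem holds for continuous flows on topological manifolds, and on ENR homology manifolds, with the Spivak fibration in place of the normal bundle (Theorem \ref{SW}).
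\item This is optimal. Let $X$ be a compact connected polyhedron. Duality modulo a spherical fibration $\xi$ holds for all flows on $X$ if and only if $X$ is a homology manifold and $\xi$ is its Spivak fibration (Theorem \ref{converse}).
\end{itemize}
Applied to intersection complexes, the first result extends McCord's duality to pseudomanifolds. Applied to orbit spaces, it extends the equivariant duality to continuous flows. For homeomorphisms of locally compact spaces the duality holds up to shift equivalence (Theorem \ref{discrete}), which extends Szymczak's theorem. We do not treat semiflows or parametrized indices.

The central step identifies sections supported on the stable set with compactly supported sections on the unstable set. It is a dynamical analogue of Braden's hyperbolic localization theorem \cite{Braden}. Goresky and MacPherson \cite{GMLef} compare the same kinds of supports for weakly hyperbolic subanalytic maps, by means of a map to a quadrant. We show that every isolated invariant set has such a map; it is a homogeneous version of the Lyapunov functions of Wilson and Yorke \cite{WY}. The description of the index by the unstable set goes back to Robbin and Salamon \cite{RS}. Locally closed sets are used in place of index pairs by Morita \cite{Morita}.

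The second section collects the facts that we quote. In the third we build the map to the quadrant, define the index with coefficients and prove the duality. We then specialize it to ANRs and finally adapt it to discrete time.

\section{Recalls.}

\subsection{Sheaves and duality.}

\subsubsection{Sections and supports.}
Let $X$ be a locally compact Hausdorff space. Sheaves take values in a presentable, stable, closed symmetric monoidal $\infty$-category with unit $\mathbf 1$. The main example is spectra; we also use complexes over a field and genuine $G$-spectra. We put $DE=\Hom(E,\mathbf 1)$. Sheaves are not assumed hypercomplete. Our reference for the six operations is \cite{Volpe}.

For $Y\subset X$ locally closed, $\Gamma(Y;F)$ and $\Gamma_c(Y;F)$ are the sections and the compactly supported sections of $F|_Y$. For $Y'\subset Y$ we write $\Gamma(Y,Y';F)$ for the fibre of the restriction from $Y$ to $Y'$. It is a contravariant functor on the poset of pairs. If $Y$ is closed in an open set $U$, we put $\Gamma^!(Y;F)=\Gamma(U,U-Y;F)$, which does not depend on $U$. We use the following facts.

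\begin{itemize}
\item[(S1)] $\Gamma_c(Y;-)$ preserves colimits. For $Z$ closed in $Y$ there is a cofibration sequence $\Gamma_c(Y-Z;F)\to\Gamma_c(Y;F)\to\Gamma_c(Z;F)$. If $Y'\subset Y$ are closed in $X$ and $Y-Y'$ is relatively compact in $X$, then $\Gamma(Y,Y';F)\simeq\Gamma_c(Y-Y';F)$.
\item[(S2)] $\Gamma(-;F)$ takes increasing unions of open sets to limits. For $K$ compact, $\Gamma(K;F)$ is the colimit of the sections over the neighborhoods of $K$. These values satisfy the Mayer-Vietoris property and detect equivalences of sheaves.
\item[(S3)] $\Gamma_c(Z\times[0,1);\pr^*F)=0$ for every sheaf $F$ on $Z$, by the K\"unneth formula.
\end{itemize}

\subsubsection{Verdier duality.}
The Verdier dual of $F$ is given on open sets by $\Gamma(U;\VD F)=D\Gamma_c(U;F)$. The dualizing sheaf is $\omega_X=\VD\mathbf 1$.
\begin{itemize}
\item[(S4)] $D\Gamma_c(Y;F)\simeq\Gamma^!(Y;\VD F)$, naturally for open and for closed inclusions. This follows from (S1).
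\item[(S5)] $\VD f^*\simeq f^!\VD$ for every map $f$. For $\pr:X\times\R\to X$ one has $\pr^!\simeq\Sigma\pr^*$. Locally constant sheaves on $X\times\R$ are pulled back from $X$.
\end{itemize}

\subsubsection{Thom spectra.}
Let $X$ be a locally compact separable metric ANR, and take coefficients in spectra. A stable spherical fibration $\xi$ is a locally constant sheaf whose stalks are spheres $\Sp^k$, $k\in\Z$. It has a tensor inverse $\xi^{-1}$. Let $T^\xi(Y,Y')$ be the Thom spectrum of $\xi$ over a pair of subspaces. For $\xi=\Sp$ it is the suspension spectrum of the mapping cone. Naturally in the open set $U$ and in the spectrum $E$,
\begin{equation}\label{thom}
T^\xi(U)\simeq\Gamma_c(U;\omega_X\otimes\xi),\qquad
\Hom(T^\xi(U),E)\simeq\Gamma(U;\xi^{-1}\otimes E).
\end{equation}
Both formulas express that, on an ANR, the constant sheaf functor has the left adjoint $\Gamma_c(X;\omega_X\otimes-)$, which computes singular homology; see \cite[\S A.4]{Lurie} and \cite[\S\S3, 6]{Volpe}.

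An ENR is a homology $n$-manifold if $H_*(X,X-x;\Z)\cong H_*(\R^n,\R^n-0;\Z)$ for all $x$. In that case $\omega_X$ is a stable spherical fibration of rank $n$, and $\omega_X^{-1}$ is the Spivak normal fibration \cite[Theorem A]{LV}. For a smooth manifold, $\omega_X$ is the spherical fibration of the tangent bundle \cite[\S7]{Volpe}.

\subsection{The Conley index.}
We follow \cite{Conley} and \cite{Salamon}. A flow $\gamma$ is a continuous action of $\R$ on $X$, and $(-\gamma)_t=\gamma_{-t}$. The forward and backward limit sets of $x$ are $L^+(x)$ and $L^-(x)$. A compact invariant set $S$ is isolated if it is the maximal invariant set in some compact neighborhood.

An index pair for $S$ is a compact pair $(N_1,N_0)$ with three properties: $N_1-N_0$ is a neighborhood of $S$ whose closure isolates $S$; $N_0$ is positively invariant in $N_1$; and orbits leave $N_1$ only through $N_0$. The Conley index is the pointed homotopy type of $N_1/N_0$.

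An attractor-repeller decomposition of $S$ is a pair $(A,A^*)$ of disjoint compact invariant subsets with the following property. As $t\to+\infty$, $\gamma_t$ converges to $A$ uniformly on compact subsets of $S-A^*$, and $\gamma_{-t}$ converges to $A^*$ uniformly on compact subsets of $S-A$. The attractors $A$ form a lattice containing $\emptyset$ and $S$. Morse decompositions correspond to its finite sublattices.

An index triple is a chain $N_0\subset N_1\subset N_2$ of NDR inclusions such that $(N_1,N_0)$, $(N_2,N_0)$ and $(N_2,N_1)$ are index pairs for $A$, $S$ and $A^*$. The cofibration sequence of the decomposition is $N_1/N_0\to N_2/N_0\to N_2/N_1$. Its connecting map is the connection map.

\section{Saddles, sheaves and duality.}

Throughout, $X$ is locally compact Hausdorff and $S$ is an isolated invariant set of $\gamma$. We abbreviate $\{x: u(x)\le a\}$ to $\{u\le a\}$, and so on.

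\subsection{Saddle coordinates.}
In the next definition and in Lemmas \ref{exist} and \ref{attr}, time may be either $\R$ or $\Z$.

\begin{defi}
Two continuous functions $u,s:X\to[0,\infty)$ are \emph{saddle coordinates} for $S$ if the box $B=\{u\le1,\ s\le1\}$ is compact, $S=\{u=s=0\}$, and
\begin{equation}\label{saddle}
u(\gamma_tx)=e^tu(x),\qquad s(\gamma_tx)=e^{-t}s(x)\qquad(x\in B,\ |t|\le1).
\end{equation}
We put $O=\{u<1,\ s<1\}$.
\end{defi}

By iteration, (\ref{saddle}) holds for $x\in B$ whenever $e^tu(x)\le1$ and $e^{-t}s(x)\le1$. So the forward orbit of $x\in B$ stays in $B$ if and only if $u(x)=0$, and then $L^+(x)\subset S$. The pair $(s,u)$ gives saddle coordinates for $-\gamma$. Multiplying $u$ and $s$ by a large constant makes $B$ an arbitrarily small neighborhood of $S$.

\begin{lem}\label{exist}
Every isolated invariant set has saddle coordinates.
\end{lem}

\begin{proof}
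For a continuous $\rho:X\to[0,1]$ put
$$\rho^\pm(x)=\sup_{t\ge0}e^{-t}\rho(\gamma_{\pm t}x).$$
These functions are continuous, being uniform limits of suprema over compact time intervals. If $\rho$ vanishes on $\gamma_{[-1,1]}x$, then $\rho^\pm(\gamma_tx)=e^{\pm t}\rho^\pm(x)$ for $|t|\le1$.

Take $\rho$ equal to $0$ near $S$ and to $1$ outside a compact isolating neighborhood. For $\epsilon<1$ the sets $B_\epsilon=\{\rho^+\le\epsilon,\ \rho^-\le\epsilon\}$ are compact, and they decrease to $S$ as $\epsilon\to0$. For small $\epsilon$, therefore, $\rho$ vanishes on $\gamma_{[-1,1]}B_\epsilon$. Take $u=\rho^+/\epsilon$ and $s=\rho^-/\epsilon$.
\end{proof}

Fix saddle coordinates. For $M=S$, $A$ or $A^*$ put
\begin{align*}
W^u(M)&=\{x\in O: s(x)=0,\ L^-(x)\subset M\},\\
W^s(M)&=\{x\in O: u(x)=0,\ L^+(x)\subset M\}.
\end{align*}

\begin{lem}\label{attr}
Let $(A,A^*)$ be an attractor-repeller decomposition of $S$.

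a. If $x\in B$ and $s(x)=0$, then $L^-(x)$ lies in $A$ or in $A^*$. The set $K_A$ of those $x$ for which it lies in $A$ is compact.

b. There is a function $s_A\ge s$ such that $(u,s_A)$ are saddle coordinates for $A$ and $\{u\le1,\ s_A=0\}=K_A$.
\end{lem}

\begin{proof}
a. The compact sets $W_a=\{u\le a,\ s=0\}$, $a\le1$, are backward invariant and decrease to $S$ as $a\to0$. Let $K$ be a compact neighborhood of $A^*$ in $X$ which misses $A$. Choose $t_0>0$ with $\gamma_{-t_0}(K\cap S)\subset\operatorname{Int}K$. By compactness, $\gamma_{-t_0}$ maps $K\cap W_a$ into itself for some $a>0$.

For $x\in K\cap W_a$, the accumulation points of the sequence $\gamma_{-nt_0}x$ form a $\gamma_{t_0}$-invariant subset of $K\cap S$. Such a set lies in $A^*$. Hence $L^-(x)\subset A^*$.

Now let $x\in W_1$ with $L^-(x)\not\subset A$. The compact invariant set $L^-(x)\subset S$ then meets $A^*$. So the backward orbit of $x$ meets $\operatorname{Int}K\cap\{u<a\}$. This is an open condition on $x\in W_1$, and it implies $L^-(x)\subset A^*$.

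b. Choose $\chi:X\to[0,1]$ continuous, equal to $1$ on $A^*$ and to $0$ near the compact set $\gamma_{[-1,1]}K_A$. Put $s_A=\max(s,\chi^-)/\epsilon$ with $\epsilon\le1$. Since $K_A$ is backward invariant, part a gives $\{u\le1,\ s_A=0\}=K_A$. Thus $\{u=s_A=0\}=K_A\cap S=A$.

The boxes $\{u\le1,\ s_A\le1\}\subset B$ decrease to $K_A$ as $\epsilon\to0$. For small $\epsilon$, $\chi$ vanishes on their images under $\gamma_{[-1,1]}$, and (\ref{saddle}) holds.
\end{proof}

So $W^u(A)=\{u<1,\ s_A=0\}$ is closed in $W^u(S)$, with complement $W^u(A^*)$. Reversing time, $W^s(A^*)$ is closed in $W^s(S)$, with complement $W^s(A)$.

Until \S\ref{homeo}, time is $\R$. Put
$$B^-=B\cap\{u=1\},\qquad B_A=\{u\le1,\ s_A\le1\},\qquad N_A=B^-\cup B_A.$$
For $x\in B$ let $\tau_A(x)=\inf\{t\ge0:\gamma_tx\in N_A\}\in[0,\infty]$.

\begin{lem}\label{hit}
The function $\tau_A$ is continuous. It is infinite exactly when $u(x)=0$ and $L^+(x)\subset A^*$. The chain $B^-\subset N_A\subset B$ is an index triple for $(A,A^*)$.
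\end{lem}

\begin{proof}
Since $N_A$ is closed, $\tau_A$ is lower semicontinuous. Suppose $\tau=\tau_A(x)$ is finite. For small $\delta>0$, (\ref{saddle}) puts $\gamma_{\tau+\delta}x$ in one of the open sets $\{u>1\}$ and $\{u<1,\ s_A<1\}$. The same then holds for nearby points. Orbits leave $B$ only through $B^-$, so in both cases these points have $\tau_A\le\tau+\delta$. This proves continuity.

An orbit starting in $B$ avoids $B^-$ if and only if $u=0$. Such an orbit meets $B_A$ if and only if it converges to $A$. Together with Lemma \ref{attr}a for $-\gamma$, this proves the second assertion.

By (\ref{saddle}), $B^-$ and $N_A$ are positively invariant in $B$. The closures of $B-B^-$, $N_A-B^-$ and $B-N_A$ lie in $B$, $B_A$ and $B\cap\{s_A\ge1\}$, which isolate $S$, $A$ and $A^*$. Finally, the flow stopped at the continuous times $\tau_A$ and $-\log u$ provides the NDR structures.
\end{proof}

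\subsection{The index with coefficients.}

\begin{defi}
A sheaf $F$ on $X$ is \emph{invariant} if $\gamma^*F\simeq\pr^*F$, where $\gamma,\pr:X\times\R\to X$ are the flow and the projection.
\end{defi}

The notion is the same for $\gamma$ and for $-\gamma$. By (S5), locally constant sheaves are invariant. We have $\gamma=\pr\circ h$ for the homeomorphism $h(x,t)=(\gamma_tx,t)$, so $\gamma^!\simeq\Sigma\gamma^*$. Hence, again by (S5), the Verdier dual of an invariant sheaf is invariant. In particular $\omega_X$ is invariant.

Call a locally closed set $Y$ a \emph{collar} for $\gamma$ if there are continuous functions $\tau_-:Y\to[0,\infty)$ and $\tau_+:Y\to(0,\infty]$ such that, for each $x\in Y$, the component of $0$ in $\{t:\gamma_tx\in Y\}$ is $[-\tau_-(x),\tau_+(x))$.

\begin{lem}\label{collar}
If $Y$ is a collar for $\gamma$ or for $-\gamma$ and $F$ is invariant, then $\Gamma_c(Y;F)=0$.
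\end{lem}

\begin{proof}
By symmetry we may take the first case. Let $Z=\{\tau_-=0\}$. The flow maps $\{(z,t):z\in Z,\ 0\le t<\tau_+(z)\}$ homeomorphically onto $Y$, with inverse $x\mapsto(\gamma_{-\tau_-(x)}x,\tau_-(x))$. Rescaling $t$ identifies $Y$ with $Z\times[0,1)$ over $Z$. Invariance identifies $F|_Y$ with the pullback of $F|_Z$. Now apply (S3).
\end{proof}

For $0\le a,b\le1$ define
\begin{equation}\label{boxes}
\begin{aligned}
C(a,b)&=\Gamma(\{s\le b\},\{s\le b,\,u\ge a\};F)=\Gamma_c(\{u<a,\,s\le b\};F),\\
C^!(a,b)&=\Gamma(\{s<b\},\{s<b,\,u>a\};F)=\Gamma^!(\{u\le a,\,s<b\};F).
\end{aligned}
\end{equation}
Inclusions of pairs make $C$ and $C^!$ covariant in $a$ and contravariant in $b$. They also give compatible maps
\begin{equation}\label{inter}
C(a,b)\longrightarrow C^!(a,b)\longrightarrow C(a',b')\qquad(a<a',\ b'<b).
\end{equation}
Note that $C^!(0,1)=\Gamma^!(W^s(S);F)$ and $C(1,0)=\Gamma_c(W^u(S);F)$.

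\begin{prop}\label{hyp}
Let $F$ be invariant. The maps $C(a,b)\to C(a',b')$ are equivalences for $0<a\le a'$, $b'\le b$ and $b>0$. The restriction map
$$\beta:\Gamma^!(W^s(S);F)\longrightarrow\Gamma_c(W^u(S);F)$$
is an equivalence.
\end{prop}

\begin{proof}
The cofibre of $C(a,b)\to C(a',b)$ is $\Gamma_c$ of $\{a\le u<a',\ s\le b\}$. This set is a collar, with
$$\tau_-=\min\bigl(\log(u/a),\log(b/s)\bigr),\qquad\tau_+=\log(a'/u).$$
The fibre of $C(a',b)\to C(a',b')$ is $\Gamma_c$ of $\{u<a',\ b'<s\le b\}$. This is also a collar, with
$$\tau_-=\log(b/s),\qquad\tau_+=\min\bigl(\log(a'/u),\log(s/b')\bigr).$$
Here a zero denominator gives $+\infty$. Lemma \ref{collar} proves the first assertion.

Choose strictly monotone sequences $a_n\downarrow0$ and $b_n\uparrow1$ in $(0,1)$. By (\ref{inter}) we get a tower
$$\cdots\to C(a_2,b_2)\to C^!(a_2,b_2)\to C(a_1,b_1).$$
Computed on the terms $C^!$, its limit is $C^!(0,1)$, by (S2). Computed on the terms $C$, it is $C(a_1,b_1)$, by the first assertion. So $C^!(0,1)\to C(a_1,b_1)$ is an equivalence. Composing it with the equivalence $C(a_1,b_1)\to C(1,0)$ gives $\beta$.
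\end{proof}

\begin{defi}
Let $F$ be invariant and let $M=S$, $A$ or $A^*$. The \emph{Conley index of $M$ with coefficients in $F$} is
$$C_\gamma(M;F)=\Gamma_c(W^u(M);F).$$
\end{defi}

Thus $C_{-\gamma}(M;F)=\Gamma_c(W^s(M);F)$. On the lattice of attractors of $\gamma$ in $S$, restriction makes $C_\gamma(A;F)$ a contravariant functor. Extension by zero makes $C_{-\gamma}(A;F)$ a covariant one. By (S1) there are cofibration sequences
\begin{align}
C_\gamma(A^*;F)&\longrightarrow C_\gamma(S;F)\longrightarrow C_\gamma(A;F),\label{seq+}\\
C_{-\gamma}(A;F)&\longrightarrow C_{-\gamma}(S;F)\longrightarrow C_{-\gamma}(A^*;F).\label{seq-}
\end{align}

\begin{prop}\label{indep}
a. The sequence (\ref{seq+}) is equivalent to the sequence of the index triple,
$$\Gamma(B,N_A;F)\longrightarrow\Gamma(B,B^-;F)\longrightarrow\Gamma(N_A,B^-;F).$$

b. Let $(u',s')$ be other saddle coordinates for $S$, with $O'\subset O$. Then the corresponding set $W^u(M)'$ is open in $W^u(M)$, and extension by zero is an equivalence on $\Gamma_c(-;F)$.
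\end{prop}

\begin{proof}
a. The restriction $\Gamma(B,B^-;F)\to C_\gamma(S;F)$ is the equivalence $C(1,1)\to C(1,0)$. The restriction $\Gamma(N_A,B^-;F)\to C_\gamma(A;F)$ is the same map for the coordinates $(u,s_A)$. They form a commutative square with the right-hand maps of the two sequences. Pass to fibres.

b. A backward orbit in $O'$ stays in $O$, so $W^u(S)'\subset W^u(S)$. Choose $t_0$ such that $\gamma_{-t}W^u(S)\subset O'$ for all $t\ge t_0$. Then $\gamma_{-t_0}W^u(S)\subset W^u(S)'$. The function
$$\tau(x)=t_0+\log u'(\gamma_{-t_0}x)\in[-\infty,\infty)$$
is continuous on $W^u(S)$, and $W^u(S)'=\{\tau<0\}$. The difference $W^u(M)-W^u(M)'$ is a collar, with $\tau_-=\tau$ and $\tau_+=-\log u$.
\end{proof}

Saddle coordinates form a directed system under inclusion of the sets $O$. So the indices and their functoriality do not depend on the coordinates. For $F$ constant, (\ref{seq+}) is the \v Cech cohomology, or stable cohomotopy, of Conley's cofibration sequence.

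\subsection{Duality.}

\begin{theo}\label{main}
Let $\gamma$ be a continuous flow on a locally compact Hausdorff space, $S$ an isolated invariant set and $F$ an invariant sheaf. There is an equivalence
$$DC_\gamma(A;F)\simeq C_{-\gamma}(A;\VD F)$$
of functors on the lattice of all attractors $A$ of $S$. It is natural in $F$ and independent of the saddle coordinates. In particular, the dual of the cofibration sequence (\ref{seq+}) for $F$, with its connection map, is the sequence (\ref{seq-}) for $\VD F$.
\end{theo}

\begin{proof}
There are three steps.

\subsubsection*{Reduction to a comparison of supports.}
By (S4), $DC_\gamma(A;F)\simeq\Gamma^!(W^u(A);\VD F)$, naturally in $A$. The sheaf $\VD F$ is invariant. It is therefore enough to construct, for every invariant sheaf $F'$, a natural equivalence
\begin{equation}\label{betaA}
\beta_A:\Gamma^!(W^u(A);F')\longrightarrow\Gamma_c(W^s(A);F').
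\end{equation}
We have $W^u(A)\cap\{u=0\}=A\subset W^s(A)$. This gives an inclusion of pairs
$$\bigl(\{u=0\},\{u=0\}-W^s(A)\bigr)\subset\bigl(\{u<1\},\{u<1\}-W^u(A)\bigr).$$
The left pair is closed and its difference is relatively compact. The right pair is open. Let $\beta_A$ be the restriction along this inclusion. Both pairs depend monotonically on $A$, so $\beta_A$ is a natural transformation on the whole lattice.

\subsubsection*{Passage to the box of $A$.}
Choose $s_A$ as in Lemma \ref{attr}. The pair $(\{u=0\},\{u=0,\ s_A\ge1\})$ lies between the two pairs above. Hence $\beta_A$ factors as
$$\Gamma^!(\{u<1,\,s_A=0\};F')\to\Gamma_c(\{u=0,\,s_A<1\};F')\to\Gamma_c(W^s(A);F').$$
The first map is the map $\beta$ for the flow $-\gamma$, the isolated invariant set $A$ and the coordinates $(s_A,u)$. It is an equivalence by Proposition \ref{hyp}.

The cofibre of the second map is $\Gamma_c(Y;F')$, where $Y=W^s(A)\cap\{s_A\ge1\}$. Let $x\in Y$. Its orbit lies in $W^s(A)$ for all times $t>\log s(x)$, and leaves $O$ at $t=\log s(x)$ if this time is finite. In this range it satisfies $s_A<1$ exactly for $t>\tau_A(x)$. By Lemma \ref{hit}, $\tau_A$ is finite and continuous on $Y$. So $Y$ is a collar for $-\gamma$, with $\tau_-=\tau_A$ and $\tau_+=-\log s$. By Lemma \ref{collar}, $\beta_A$ is an equivalence.

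\subsubsection*{Independence of the coordinates.}
The map $\beta_A$ restricts a section to $W^s(S)$, where it has support in the compact set $A$, and then regards it as compactly supported in $W^s(A)$. The intermediate object $\Gamma(W^s(S),W^s(S)-A;F')$ depends only on the germ of $W^s(S)$ along $A$. So, for coordinates with $O'\subset O$, the map $\beta_A$ is the composite of restriction to $W^u(A)'$, of the map $\beta_A'$, and of extension by zero from $W^s(A)'$. For $F'=\VD F$, the outer two maps are the dual of the identification of Proposition \ref{indep}b for $\gamma$, and that identification for $-\gamma$. This proves the independence.

The last assertion of the theorem follows by applying naturality to $A\subset S$ and taking cofibres.
\end{proof}

\begin{rem}
For attractors $A\subset A'$, the fibre of $C_\gamma(A';F)\to C_\gamma(A;F)$ is the index of the Morse set $A'\cap A^*$. To see this, apply (\ref{seq+}) to $A'$ with the coordinates $(u,s_{A'})$. The theorem thus dualizes all the indices and connection maps of any Morse decomposition, together with the homotopies relating them.
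\end{rem}

\begin{cor}
Let $X$ be an oriented $n$-dimensional topological pseudomanifold, $k$ a field, and $p,q$ complementary perversities. Let $IC_p$ and $IC_q$ be the intersection complexes, normalized to be $k$ on the regular part. For every continuous flow on $X$ and for $M=S$, $A$ or $A^*$,
$$\Hom_k\bigl(H^jC_\gamma(M;IC_p),k\bigr)\cong H^{n-j}C_{-\gamma}(M;IC_q),$$
compatibly with the long exact attractor-repeller sequences.
\end{cor}

\begin{proof}
By \cite{GMIH}, intersection complexes are preserved by homeomorphisms, $\pr^*IC_p$ is the intersection complex of $X\times\R$, and $\VD IC_p\simeq\Sigma^nIC_q$. The first two facts give $\gamma^*IC_p=h^*\pr^*IC_p\simeq\pr^*IC_p$. So Theorem \ref{main} applies.
\end{proof}

\subsection{Spanier-Whitehead duality.}
Let $X$ now be a locally compact separable metric ANR, and let $\xi$ be a stable spherical fibration on $X$. The index triple of Lemma \ref{hit} gives a cofibration sequence of Thom spectra
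$$T^\xi(N_A,B^-)\longrightarrow T^\xi(B,B^-)\longrightarrow T^\xi(B,N_A).$$
We denote its terms by $c^\xi_\gamma(A)$, $c^\xi_\gamma(S)$ and $c^\xi_\gamma(A^*)$. For $\xi=\Sp$ we omit $\xi$; the sequence is then the suspension spectrum of Conley's sequence. If $\xi$ comes from a vector bundle, it is the suspension spectrum of the sequence of Thom indices that \cite{Cornea} attaches to the sphere bundle.

\begin{lem}\label{open}
This sequence is equivalent to the sequence of Thom spectra of the triple of open sets $O-W^s(S)\subset O-W^s(A^*)\subset O$.
\end{lem}

\begin{proof}
Let $Z=B\cap\{u=0\}$ and $Z^*=\{\tau_A=\infty\}$. By Lemma \ref{hit}, the flow deformation retracts $B-Z$ onto $B^-$ and $B-Z^*$ onto $N_A$. So we may use the triple $B-Z\subset B-Z^*\subset B$. Excise from it the closed set $B^-$, which lies in the open subset $B-Z$. Then push each remaining point $x$ along the flow for the time $\log\bigl(2/(1+u(x))\bigr)>0$. This homotopy preserves $O$ and the three terms of the triple, and it ends in $O$.
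\end{proof}

We use this open model from now on, since it is functorial in $A$.

\begin{theo}\label{SW}
Let $\gamma$ be a continuous flow on the ANR $X$. The following statements hold naturally in $A$.

a. The sequence $c^\xi_\gamma(A)\to c^\xi_\gamma(S)\to c^\xi_\gamma(A^*)$ is the sequence (\ref{seq-}) of $-\gamma$ with coefficients in $\omega_X\otimes\xi$.

b. Its terms are finite spectra, and its dual is the sequence (\ref{seq+}) with coefficients in $\xi^{-1}$.

c. Let $\zeta$ be a second stable spherical fibration such that $\omega_X\otimes\xi\otimes\zeta\simeq\Sp$ on a neighborhood of $S$. Then the sequences
$$c^\xi_\gamma(A)\to c^\xi_\gamma(S)\to c^\xi_\gamma(A^*),\qquad
c^\zeta_{-\gamma}(A^*)\to c^\zeta_{-\gamma}(S)\to c^\zeta_{-\gamma}(A)$$
are Spanier-Whitehead duals, and so are their connection maps.

In particular, on every ENR homology manifold, and so on every topological manifold, the sequences $c^\nu_\gamma$ and $c_{-\gamma}$ are Spanier-Whitehead duals for $\nu=\omega_X^{-1}$.
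\end{theo}

\begin{proof}
a. Apply the first formula of (\ref{thom}) to the three open sets of Lemma \ref{open}. Their differences are $W^s(A)$, $W^s(S)$ and $W^s(A^*)$, so (S1) gives the result.

b. Use the second formula of (\ref{thom}), and then (\ref{betaA}) for the attractor $A^*$ of $-\gamma$. For every spectrum $E$ this gives
$$\Hom(c^\xi_\gamma(A^*),E)\simeq\Gamma^!(W^s(A^*);\xi^{-1}\otimes E)\simeq\Gamma_c(W^u(A^*);\xi^{-1}\otimes E).$$
The right side preserves colimits in $E$. So $c^\xi_\gamma(A^*)$ is a compact spectrum, that is, a finite one. Taking $E=\Sp$, its dual is $C_\gamma(A^*;\xi^{-1})$. The case $A=\emptyset$ gives $S$, and the third term follows by naturality.

c. Take $B$ inside the given neighborhood, so that $\xi^{-1}\simeq\omega_X\otimes\zeta$ on $O$. By b, the dual of the first sequence is (\ref{seq+}) with coefficients in $\omega_X\otimes\zeta$. By a, applied to $-\gamma$, this is the second sequence.
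\end{proof}

For a smooth $n$-manifold in $S^{n+k}$, the spherical fibration of the normal bundle is $\Sigma^{n+k}\nu$. So c contains the $(n+k)$-duality of \cite[Theorem 3.5]{Cornea}.

We now prove the converse. Call $X$ \emph{locally conical} if every point has a neighborhood which is an open cone on a compact space, with that point as vertex. Polyhedra and topological manifolds are locally conical.

\begin{theo}\label{converse}
Let $X$ be a compact, connected, locally conical ENR, and let $\xi$ be a stable spherical fibration on $X$. The following are equivalent.

a. $X$ is a homology manifold and $\xi\simeq\omega_X^{-1}$.

b. For all flows on $X$ and all attractor-repeller decompositions, the sequences $c^\xi_\gamma$ and $c_{-\gamma}$ are Spanier-Whitehead duals.

c. For all flows on $X$ and all isolated invariant sets $S$, there is some equivalence $c^\xi_\gamma(S)\simeq Dc_{-\gamma}(S)$.

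In particular, the untwisted indices are always $n$-dual if and only if $X$ is a homology $n$-manifold whose Spivak fibration is stably trivial.
\end{theo}

\begin{proof}
Theorem \ref{SW} shows that a implies b, and b clearly implies c. Assume c, and let the stalks of $\xi$ be $\Sp^{-n}$.

Fix $x\in X$ and a conical neighborhood with radial coordinate $r\in[0,\infty)$. Take a radial flow with $\dot r=-r$ for $r\le3$, which is stationary for $r\ge4$ and outside the cone. The functions $u=0$ and $s=\min(r,4)$, extended by $4$, are saddle coordinates for $S=\{x\}$. The set $O$ is contractible, $W^s(S)=O$ and $W^u(S)=\{x\}$. By Lemma \ref{open},
$$c^\xi_\gamma(S)\simeq\Sp^{-n},\qquad c_{-\gamma}(S)\simeq T^{\Sp}(O,O-x).$$
The second spectrum is finite and its dual is $\Sp^{-n}$, so it is $\Sp^n$. Hence $X$ is a homology $n$-manifold, and $\lambda=\omega_X\otimes\xi$ is a stable spherical fibration of rank $0$.

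Now take the stationary flow and $S=X$. By (\ref{thom}), condition c reads $\Gamma(X;\lambda)\simeq\Gamma(X;\Sp)$. The spectrum $\Gamma(X;\Sp)$ has $H_0=\Z$, and its Hurewicz map $\pi_0\to H_0$ is onto. The same is then true of $\Gamma(X;\lambda)$. Since $X$ is compact, $H_0(\Gamma(X;\lambda))$ is the group of sections of the orientation system of $\lambda$. So $\lambda$ is orientable and has a section of degree $\pm1$ on each fibre. Such a section trivializes $\lambda$. (This last step is the usual argument for the uniqueness of the Spivak fibration.)
\end{proof}

\begin{rem}
a. Some hypothesis providing flows is needed in Theorem \ref{converse}. A dendrite whose branch points are dense is a contractible ENR. Its branch points are countable, so every flow fixes them and is stationary. Condition c then holds with $\xi=\Sp$, although the dendrite is not a homology manifold.

b. The direct index does not determine the inverse one unstably. In $S^2\times S^2$, make either the diagonal or a factor an attractor by contracting a tubular neighborhood. Both direct indices are $S^2_+$. The inverse indices are the Thom spaces of bundles with Euler numbers $2$ and $0$, which cup products distinguish.
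\end{rem}

Orbit spaces are singular even for linear actions. This is how Theorem \ref{main} yields the equivariant duality.

\begin{cor}
Let a compact Lie group $G$ act orthogonally on $V$. Let $\gamma$ be a continuous flow on $V$ commuting with $G$, and let $S$ be a $G$-invariant isolated invariant set. Then the equivariant sequences $c_\gamma$ and $c_{-\gamma}$ are $V$-dual, naturally in the $G$-invariant attractor $A$.
\end{cor}

\begin{proof}
Let $\pi:V\to X=V/G$ be the projection. Choose saddle coordinates for the induced flow on $X$ and pull them back to $V$. The deformations in Lemmas \ref{hit} and \ref{open} are then equivariant. For a genuine $G$-spectrum $E$, define a sheaf of $G$-spectra on $X$ by
$$F_E(U)=\Hom(\Sigma^\infty\pi^{-1}(U)_+,E).$$

This sheaf is invariant. Indeed, let $F'_E$ be the sheaf on $X\times\R$ built in the same way from $V\times\R$. The natural map $\pr^*F_E\to F'_E$ is an equivalence on each product of a compact set $K$ with a compact interval, where both sides give $\Gamma(K;F_E)$. By (S2) it is an equivalence. The homeomorphism $h$ lifts equivariantly to $V\times\R$, so it preserves $F'_E$.

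For a compact invariant set $K\subset V$, the map $(x,y)\mapsto x-y$ induces a natural map
$$\Sigma^{-V}T^{\Sp}(V,V-K)\otimes E\longrightarrow\Hom(\Sigma^\infty K_+,E).$$
It is an equivalence when $K$ is a $G$-ENR \cite[Theorem III.4.1]{LMS}. Every $K$ has a basis of neighborhoods which are compact invariant manifolds. Passing to the colimit identifies the left side with $\Gamma(K/G;F_E)$ for every $K$.

Apply this to $K=\{u\le1,\ s=0\}$ and to $K-W^u(A^*)$. Excision and Lemma \ref{open} for $-\gamma$ give
$$\Gamma_c(W^u(A^*)/G;F_E)\simeq\Sigma^{-V}c_{-\gamma}(A^*)\otimes E.$$
Lemma \ref{open} for $\gamma$ gives $\Gamma^!(W^s(A^*)/G;F_E)\simeq\Hom(c_\gamma(A^*),E)$. By (\ref{betaA}) for $-\gamma$, these two objects are equivalent, naturally in $E$ and $A$. So $c_\gamma(A^*)$ is compact, hence dualizable, and its dual is $\Sigma^{-V}c_{-\gamma}(A^*)$. Conclude as in Theorem \ref{SW}b.
\end{proof}

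\subsection{Homeomorphisms.}\label{homeo}
Let $\gamma$ now be an action of $\Z$ on a locally compact Hausdorff space. Let $F$ be a sheaf with a given equivalence $\gamma_1^*F\simeq F$. Its Verdier dual inherits such an equivalence.

Let $\mathcal A$ be a finite set of attractors of $S$, which may include $S$. Replace each $s_A$ by the maximum of the $s_{A'}$ with $A\subset A'\in\mathcal A$. Then $(u,s_A)$ are still saddle coordinates for $A$, and $s_A$ decreases as $A$ grows. The objects (\ref{boxes}) for these coordinates form diagrams indexed by $\mathcal A$, and the maps (\ref{inter}) are maps of diagrams.

Put $a=e^{-1}$. The homeomorphism $\gamma_1$ carries $P=\{u<a,\ s_A\le a\}$ onto $\{u<1,\ s_A\le a^2\}$. We define the \emph{index map} as
$$I_\gamma(F):C(a,a)\longrightarrow C(1,a^2)\stackrel{\gamma_1^*}{\longrightarrow}C(a,a).$$
For $F$ constant, it is induced by the usual index map on the one-point compactification of $P$. The shift equivalence class of that map is the discrete Conley index of $A$; see \cite{RS}, \cite{FR}, \cite{Morita}. The map $I_{-\gamma}$ is defined in the same way from the coordinates $(s_A,u)$.

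\begin{theo}\label{discrete}
The endomorphisms $DI_\gamma(F)$ and $I_{-\gamma}(\VD F)$ are shift equivalent with lag one. That is, there are maps of $\mathcal A$-diagrams $r$ and $r'$ with
$$r'r\simeq I_{-\gamma}(\VD F),\qquad rr'\simeq DI_\gamma(F).$$
\end{theo}

\begin{proof}
Pullback by $\gamma_1$ commutes with restriction and with extension by zero. So $I_\gamma(F)$ is also the composite
$$C(a,a)\stackrel{\gamma_1^*}{\longrightarrow}C(a^2,1)\longrightarrow C(a,a).$$
Let $\bar C$ and $\bar C^!$ be the objects (\ref{boxes}) for $-\gamma$, the coordinates $(s_A,u)$ and the sheaf $\VD F$. By (S4), $DC(b,b')\simeq\bar C^!(b',b)$. Therefore $DI_\gamma(F)$ is the composite
$$\bar C^!(a,a)\longrightarrow\bar C^!(1,a^2)\stackrel{\gamma_{-1}^*}{\longrightarrow}\bar C^!(a,a).$$
Consider the maps (\ref{inter}):
$$\bar C(a,a)\stackrel{r}{\longrightarrow}\bar C^!(a,a)\stackrel{j}{\longrightarrow}\bar C(1,a^2)\stackrel{r_1}{\longrightarrow}\bar C^!(1,a^2).$$
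By excision, $r$ depends only on a neighborhood of the compact set $\{s_A\le a,\ u\le a\}$, and (\ref{saddle}) holds on such a neighborhood. Hence $r\gamma_{-1}^*\simeq\gamma_{-1}^*r_1$. Put $r'=\gamma_{-1}^*j$. Then $r'r=\gamma_{-1}^*jr\simeq I_{-\gamma}(\VD F)$, and $rr'\simeq\gamma_{-1}^*r_1j\simeq DI_\gamma(F)$.
\end{proof}

\begin{rem}
On $\R^n$ we have $\omega_X\simeq\Sp^n$, and $\gamma_1$ acts on it by its degree $\pm1$. So, for any homeomorphism of $\R^n$, the dual of the stable cohomotopy index map is shift equivalent to $\pm\Sigma^n$ of the index map of the inverse. With coefficients in a field, on a connected oriented manifold, one recovers the duality of \cite{Szymczak}.
\end{rem}

\end{document}
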